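\documentclass[aps,prd,nofootinbib,amssymb,notitlepage,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\RN}{{\rm RN}}
\newcommand{\mg}{{\rm mag}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Greybody factors of black holes with axion hair at arbitrary coupling and multipole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the transmission of spin-0 and spin-1 test particles into dyonic black holes (BHs) with axion hair, keeping the full backreaction of the axion. For a few low multipoles $l$, the greybody factor $T$ was previously found numerically to exceed its Reissner-Nordstr\"om (RN) value $T_\RN$ by about one percent. We prove that, for any subextremal dyonic charges and any nonzero axion-photon coupling, the hairy BH exists, is unique, and has a larger horizon and shadow than the RN BH of the same mass and total charge. As a consequence, the maximum of $T-T_\RN$ tends to unity as $l\to\infty$, however weak the coupling is. The crossover follows a hyperbolic tangent, whose argument we compute. For every $l\geq1$, the frequency average of $\ln(T/T_\RN)$ is positive for any Lorentzian weight centered at zero frequency, although $T>T_\RN$ can fail at very high frequencies. At strong coupling, $T$ converges to the greybody factor of the RN BH that carries the magnetic charge alone.
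\end{abstract}


\maketitle

\section{Introduction}
\label{introsec}

Light pseudoscalar fields appear in the Peccei-Quinn solution of the strong CP problem \cite{PQ} and in string compactifications \cite{Axiverse}. Such an axion $\phi$ generically has an interaction $-(\lambda/4)\phi F_{\mu\nu}\tilde F^{\mu\nu}$ with the electromagnetic field. Around a magnetic monopole, this interaction turns an axion gradient into an electric charge density \cite{Witten}, so that part of the charge of a dyon is carried by an axion cloud \cite{FP}.

The corresponding black holes (BHs) of Einstein-Maxwell-axion (EMA) theory were found by Lee and Weinberg \cite{LW}, who also gave approximate axion profiles at weak and strong coupling. Further approximate solutions appear in Refs.~\cite{BZ,FT,Fernandes}, and a domain of existence was charted numerically in Ref.~\cite{Fernandes}. Unlike those of the Reissner-Nordstr\"om (RN) BH, the quasinormal modes of these solutions depend on the ratio of magnetic to electric charge \cite{DT}. Their spectrum and excitation have recently been computed in detail \cite{Zhao1,Zhao2}.

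Another probe of the hair is the greybody factor $T$, the probability that a wave crosses the potential barrier around the BH \cite{Page,Unruh} (see Ref.~\cite{KZreview} for a review). Apart from direct integration, the usual tools are the WKB approximation \cite{Kemble,SW,KZ} and the lower bounds of Refs.~\cite{Visser,BV}. The trace formulas of one-dimensional scattering \cite{ZF} have also been applied to BHs by Lenzi and Sopuerta \cite{LS}. To compare two BHs with these tools, one needs control of both metrics, and the axionic metric is not known in closed form. General results based on energy conditions bound the size of a hairy BH from above by that of the Schwarzschild BH \cite{Hod,LuLyu}. A comparison with the RN BH requires a bound from below.

The closest work to ours is that of Nakarachinda, Boonserm, De Felice, Tsujikawa, and Wongjun \cite{source}. At one value of the charge-to-mass ratio, they integrated the equations for spin-0 ($l\leq2$) and spin-1 ($l\leq5$) test particles. For $l\geq1$ they found that $T$ exceeds the RN value $T_\RN$ by an amount that grows with $l$ and reaches the order of $10^{-2}$. Numerical errors prevented them from determining the behavior at $l\gg1$.

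In this paper, we solve the large-$l$ problem and derive a comparison that holds at each $l\geq1$. For all nonzero electric and magnetic charges below RN extremality, all $\lambda\neq0$, and both spins, we establish the following.
\begin{enumerate}
\item There is exactly one hairy BH. Its horizon and shadow radii lie strictly between those of the RN BH with the same total charge and the RN BH with the magnetic charge alone, all three having the same mass.
\item The deviation saturates: $\max_\omega(T-T_\RN)=1-\cO(l^{-2})$. The crossover from small deviations is given by Eq.~(\ref{tanh}).
\item For each $l\geq1$, the averages of $\ln(T/T_\RN)$ in Eq.~(\ref{main1}) are positive. The averaging cannot be dropped, since we also find hairy BHs for which $T<T_\RN$ at a high frequency.
\item As $|\lambda|\to\infty$, the electric charge disappears from the greybody factor.
\end{enumerate}
The scattering techniques that we use are classical. The main new ingredient is a set of inequalities for the nonlinear background, obtained by comparing the two BHs at equal redshift.

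The plan of the paper is the following. Sec.~\ref{potsec} recalls the wave equations. In Sec.~\ref{backsec}, we construct the hairy BH and compare its potentials with those of the RN BH. Sec.~\ref{boundsec} treats fixed multipoles and the strong-coupling limit, and Sec.~\ref{largesec} treats large multipoles. We conclude in Sec.~\ref{consec}. The longer proofs are given in Appendices~\ref{app:exist}--\ref{app:high}.

\section{Effective potentials of test particles}
\label{potsec}

We work with the asymptotically flat line element
\be
\rd s^2=-f(r)\rd t^2+h^{-1}(r)\rd r^2+r^2\left(\rd\theta^2+\sin^2\theta\,\rd\varphi^2\right),
\ee
where $f$ and $h$ are positive for $r>r_h$ and have simple zeros at $r_h$. As in Ref.~\cite{source}, the test particles are a massless scalar and a Maxwell field that couple only to the metric. Their modes of frequency $\omega$ and multipole $l$ obey
\be
\psi_{,xx}+\left(\omega^2-V\right)\psi=0\,,\qquad x=\int\frac{\rd r}{\sqrt{fh}}\,,
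\label{wave}
\ee
with
\be
V=U\,(L+w)\,,\qquad U\equiv\frac{f}{r^2}\,,\qquad L\equiv l(l+1)\,,\qquad
w=\begin{cases} r\sqrt{h/f}\,\big(\sqrt{fh}\big)' & \text{(spin 0)}\,,\\ 0 & \text{(spin 1)}\,.\end{cases}
\label{pot}
\ee
A prime stands for $\rd/\rd r$. The solution that behaves as $e^{-i\omega x}$ on the horizon approaches $Ae^{-i\omega x}+Be^{i\omega x}$ at infinity, and the greybody factor is
\be
T=\frac{1}{|A|^2}=\frac{1}{1+|B|^2}\,.
\ee

\section{Potentials for hairy BHs in EMA theories}
\label{backsec}

The action for a massless axion is
\be
{\cal S}=\int\rd^4x\sqrt{-g}\left[\frac{\Mpl^2}{2}R-\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{\lambda}{4}\phi F_{\mu\nu}\tilde F^{\mu\nu}\right].
\ee
The BH has electric and magnetic charges $q_E,q_M>0$, and we impose $\phi(\infty)=0$. We introduce the lengths
\be
M=\frac{M_{\rm ADM}}{8\pi\Mpl^2}\,,\qquad Q_{E,M}=\frac{q_{E,M}}{\sqrt2\Mpl}\,,\qquad Q=\sqrt{Q_E^2+Q_M^2}\,,\qquad \beta=|\lambda|q_M\,,
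\ee
and the functions
\be
N=\sqrt{\frac fh}\,,\qquad E=\frac{q_E+\lambda q_M\phi}{\sqrt2\Mpl}\,,\qquad Z=Q_M^2+E^2\,.
\ee
Here, $E(r)$ is the electric charge inside the radius $r$. Once the Maxwell equation has been integrated, the field equations \cite{DT,source} read
\be
\frac{N'}{N}=\frac{rE'^2}{\beta^2}\,,\qquad
\left(r^2NhE'\right)'=\frac{\beta^2NE}{r^2}\,,\qquad
(rNh)'=N\left(1-\frac{Z}{r^2}\right).
\label{back}
\ee
We assume $Q<M$ throughout. The label ``RN'' refers to the RN BH of mass $M$ and charge $Q$, whose horizons are at $r_\pm=M\pm c_0$ with $c_0\equiv\sqrt{M^2-Q^2}$. The label ``mag'' refers to the RN BH of mass $M$ and charge $Q_M$.

\subsection{Parameter space of hairy BH solutions}

The equations simplify in the variables
\be
y\equiv\int_r^\infty\frac{N}{r^2}\,\rd r\,,\qquad s\equiv\frac1r\,,\qquad \xi\equiv-\frac{\dot E}{\beta}\,,\qquad p\equiv-\frac{\dot f}{2}\,,
\ee
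where a dot stands for $\rd/\rd y$. Note that $N=1/\dot s$ and $h=f\dot s^2$. The first two of Eqs.~(\ref{back}) become
\be
\ddot s=\xi^2s\,,\qquad \frac{\rd}{\rd y}(f\xi)=-\beta E\,,
\label{sxi}
\ee
and the third becomes ${\cal C}\equiv f\dot s^2-s\,\rd(f\dot s)/\rd y+Zs^2=1$. At $y=0$ we have $f=1$, $p=M$, $E=Q_E$, $s=0$, and $\dot s=1$, so that ${\cal C}=1$ there. Equations~(\ref{sxi}) imply $\dot{\cal C}=s\dot s\,(2Z-\ddot f)$. The third equation is therefore equivalent to
\be
\dot p=-Z\,.
\label{pdot}
\ee

The function $p$, which is the Komar mass inside $r$, decreases with $y$ and is positive on the horizon. It is thus positive everywhere, and we may use $f\in[0,1]$ as the radial coordinate. The problem then closes on $p$ and $E$:
\be
p^2=M^2-\int_f^1Z\,\rd\tilde f\,,\qquad 4p\left(pfE_{,f}\right)_{,f}=\beta^2E\,,
\label{closed}
\ee
where $E$ is regular at $f=0$ and $E(1)=Q_E$. The metric is recovered from $y=\int_f^1\rd\tilde f/(2p)$ and the linear equation for $s$. For the RN BH,
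\be
p_\RN=\sqrt{M^2-Q^2(1-f)}\,,\qquad s_\RN=\int_f^1\frac{\rd\tilde f}{2p_\RN}=\frac{1-f}{M+p_\RN}\,,
\label{RNps}
\ee
and $p_\mg$, $s_\mg$ follow on replacing $Q$ by $Q_M$.

In Appendix~\ref{app:exist}, we prove the following properties.
\begin{enumerate}
\item[(a)] For each $\beta>0$, Eqs.~(\ref{closed}) have exactly one solution with $p>0$. It is smooth on $[0,1]$, and $E$ is positive and strictly increasing in $f$. The functions $p,E,\xi,s$ and their derivatives depend continuously on the parameters, including the hairless limits $\beta\to0$ and $Q_E\to0$.
\item[(b)] At fixed mass and charges, the horizon value $y_h$ of $y$ strictly decreases with $\beta$.
\item[(c)] As $\beta\to\infty$ at fixed $f<1$, we have $E\to0$, $p\to p_\mg$, $s\to s_\mg$, and $N\to1$.
\end{enumerate}
By (a), the hairy BH exists for every charge ratio and every coupling. The restriction on the magnetic charge at large $|\lambda|$ suggested by the numerical scan of Ref.~\cite{source} is thus not a property of the field equations.

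\subsection{Comparison with the RN geometry}

We now show that, at each $f\in[0,1)$,
\be
p_\RN<Np<p<p_\mg\,,\qquad s_\mg<y<s<s_\RN\,.
\label{chain}
\ee
Property (a) gives $Q_M^2<Z<Q^2$, and hence $p_\RN<p<p_\mg$ and $y>s_\mg$. Since $\ddot s=\xi^2s>0$, we also have $N<1$ and $s>y$. It remains to prove $Np>p_\RN$ and $s<s_\RN$. Two effects compete here: the screening of the charge raises $p$, while the gradient energy of the axion lowers $N$.

We first bound the axion gradient. Since $p^2-Zf\geq p_\RN^2-Q^2f=c_0^2$, the quantity $d\equiv\sqrt{p^2-Zf}$ is real and positive. For $\tilde f<f$, the monotonicity of $E$ gives $p^2(\tilde f)\geq p^2-Z\,(f-\tilde f)$, where functions without an argument are evaluated at $f$. Integrating the second of Eqs.~(\ref{sxi}) from the horizon, we obtain
\be
0<\xi=\frac{\beta}{f}\int_0^f\frac{E(\tilde f)}{2p(\tilde f)}\,\rd\tilde f
\leq\frac{\beta E}{f}\,\frac{p-d}{Z}=\frac{\beta E}{p+d}\,.
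\label{xiint}
\ee
The same equation then gives $f\dot\xi=2p\xi-\beta E\leq(p-d)\xi=Zf\xi/(p+d)$. It follows that
\be
p\,\xi\leq\beta E\,,\qquad p\,\dot\xi\leq Z\xi\,.
\label{xibound}
\ee

Next, we regard $f$ as a function of $s$. We have $\rd f/\rd s=-2Np$ and $\dot N=-N^2\xi^2s$, so that
\be
G\equiv\frac12\frac{\rd^2f}{\rd s^2}=N^2Z+N^3p\,\xi^2s\,.
\ee
Using Eq.~(\ref{pdot}) and $\dot Z=-2\beta E\xi$, we find
\be
\dot G=-N^2\xi\,(2\beta E-p\xi)-N^3\xi s\,(3Z\xi-2p\dot\xi)-3N^4p\,\xi^4s^2\,.
\ee
All three terms are negative by Eq.~(\ref{xibound}). Since $G=Q^2$ at $y=0$, we arrive at the key inequality
\be
\frac{\rd^2f}{\rd s^2}<2Q^2\qquad\text{for}\quad 0<s\leq\frac{1}{r_h}\,.
\label{key}
\ee
Because $\rd(Np)^2/\rd f=G$, this yields $(Np)^2=M^2-\int_f^1G\,\rd\tilde f>p_\RN^2$. In turn, $s=\int_f^1\rd\tilde f/(2Np)<s_\RN$, which completes the proof of Eq.~(\ref{chain}). At $f=0$ we obtain
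\be
M+\sqrt{M^2-Q^2}<r_h<M+\sqrt{M^2-Q_M^2}\,.
\label{rh}
\ee

Photon spheres are the critical points of $U=fs^2$, namely the zeros of $H\equiv2f+s\,\rd f/\rd s$. Equation~(\ref{key}) and its first two integrals give
\be
H<H_\RN\equiv2-6Ms+4Q^2s^2\,,\qquad \frac{\rd H}{\rd s}<\frac{\rd H_\RN}{\rd s}\,.
\ee
The polynomial $H_\RN$ has negative slope up to its first zero $s=1/r_c$, where $r_c=(3M+\sqrt{9M^2-8Q^2})/2$, and it is negative from there to $s=1/r_+$. Moreover, $H=2$ at infinity and $H<0$ on the horizon. Hence $H$ has exactly one zero, which is simple. At this unique maximum of $U$, we define the orbital frequency and the Lyapunov exponent \cite{Cardoso} by
\be
\Omega^2=U\,,\qquad \Lambda^2=-\frac{U_{,xx}}{2U}\,.
\ee
The shadow radius is $1/\Omega$. Equation~(\ref{chain}) shows that $U_\mg<U<U_\RN$ at equal $f\in(0,1)$, so that
\be
\Omega_\mg<\Omega<\Omega_\RN\,.
\label{Omega}
\ee
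The bounds (\ref{rh}) and (\ref{Omega}) are optimal, since their two ends are approached for $\beta\to0$ and $\beta\to\infty$.

\subsection{Spin-0 and spin-1 particles}

The scattering problem is specified by the width and the area of the barrier per unit $f$,
\be
x_{,f}=\frac{1}{2pfs^2}\,,\qquad \mu\equiv Vx_{,f}=\frac{L+w}{2p}\,.
\ee
The hair reduces both of them. For $l\geq1$ and $0<f<1$, we claim that
\be
0<x_{,f}<(x_{,f})_\RN\,,\qquad 0<\mu<\mu_\RN\,.
\label{order}
\ee

Since $\ddot p=-\dot Z>0$, the function $p(y)$ is convex, and $1-f=2\int_0^yp\,\rd\tilde y<(M+p)y$. The ratio $p/(M+p)^2$ increases on $0<p\leq M$. Therefore,
\be
ps^2>py^2>\frac{(1-f)^2p}{(M+p)^2}>\frac{(1-f)^2p_\RN}{(M+p_\RN)^2}=p_\RN s_\RN^2\,,
\ee
which is the first claim. On the horizon $ps^2$ is the surface gravity, so the hairy BH is also hotter than the RN BH.

For spin 1, the second claim is just $p>p_\RN$. For spin 0, the background equations give
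\be
w=1-h-Zs^2=2ps\dot s-f\xi^2s^2\,.
\ee
They also give $[r(1-h)]'>0$, so that $0\leq h<1$. Together with $Zs^2<Q^2/r_+^2<1$, the first form of $w$ shows that $|w|<1$, and hence $\mu>0$. By Eq.~(\ref{chain}), we have $s\dot s<s_\RN\,p/p_\RN$. The second form of $w$ then leads to
\be
\mu_\RN-\mu>\left(\frac L2-p\,s_\RN\right)\left(\frac1{p_\RN}-\frac1p\right)>0\,,
\ee
where we used $p\,s_\RN\leq M/r_+<1\leq L/2$.

\section{Lower bound on the averaged greybody factor}
\label{boundsec}

Because of interference, a smaller barrier need not transmit more at every real frequency. At imaginary frequencies there is no interference, and a dispersion relation carries the comparison back to the real axis.

\subsection{Arbitrary multipoles}

Iterating Eq.~(\ref{wave}) as in Appendix~\ref{app:disp} gives the convergent series
\be
A(\omega)=1+\sum_{n=1}^\infty\left(\frac{i}{2\omega}\right)^n
\int_{0<f_1<\dots<f_n<1}\;\prod_{j=1}^n\mu(f_j)\,\rd f_j\;
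\prod_{j=1}^{n-1}\left(1-e^{2i\omega[x(f_{j+1})-x(f_j)]}\right).
\label{series}
\ee
In the same appendix, we show that for $l\geq1$ and $\kappa>0$,
\be
\ln A(i\kappa)=-\frac1\pi\int_0^\infty\frac{\kappa\,\ln T(\omega)}{\omega^2+\kappa^2}\,\rd\omega\,.
\label{disp}
\ee
At $\omega=i\kappa$, every term of Eq.~(\ref{series}) is positive and increases with both $\mu$ and $x_{,f}$. Equation~(\ref{order}) thus gives $A(i\kappa)<A_\RN(i\kappa)$.

To quantify the gap, consider the potential $\tilde V=\mu_\RN/x_{,f}\geq V$ on the $x$ axis of the hairy BH, and call its maximum $\bar V$. Its coefficient $\tilde A(i\kappa)$ is at most $A_\RN(i\kappa)$, again by Eq.~(\ref{series}). Along the linear interpolation from $V$ to $\tilde V$, we have $\delta\ln A=\int{\cal G}(x,x)\,\delta V\rd x$, where ${\cal G}$ is the Green function of $-\partial_x^2+\kappa^2$ plus the interpolating potential. The maximum principle gives ${\cal G}(x,x)\geq1/(2\sqrt{\kappa^2+\bar V})$. We conclude that, for both spins, all $l\geq1$, and all $\kappa>0$,
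\be
\int_0^\infty\frac{\kappa}{\omega^2+\kappa^2}\,\ln\frac{T}{T_\RN}\,\rd\omega\;\geq\;\frac{\pi\Delta_l}{2\sqrt{\kappa^2+\bar V}}>0\,,\qquad
\Delta_l\equiv\int_0^1(\mu_\RN-\mu)\,\rd f\,.
\label{main1}
\ee

As $\kappa\to0$, the weight concentrates at zero frequency, and we find
\be
\limsup_{\omega\to0}\frac{T}{T_\RN}\geq\exp\left(\frac{\Delta_l}{\sqrt{\bar V}}\right)>1\,.
\ee
With the standard threshold law $T\propto\omega^{2l+2}$ \cite{Page,Unruh}, the left-hand side is an ordinary limit. The remaining spin-0 mode $l=0$ is enhanced at low frequencies as well. Its cross section tends to the horizon area \cite{DGM}, so that $T/T_\RN\to r_h^2/r_+^2>1$ by Eq.~(\ref{rh}).

As $\kappa\to\infty$, Eq.~(\ref{series}) gives $2\kappa\ln A(i\kappa)\to\int_0^1\mu\,\rd f$. By monotone convergence, Eq.~(\ref{disp}) reduces to the first trace formula of Ref.~\cite{ZF}. We obtain
\be
\int_0^\infty\ln\frac{T}{T_\RN}\,\rd\omega=\frac\pi2\Delta_l>0\,,\qquad\text{with}\quad
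\Delta_l=L\left(\frac1{r_+}-y_h\right)\quad\text{for spin 1}\,.
\label{sumrule}
\ee
By property (b), the spin-1 integral strictly increases with $|\lambda|$. For given mass and charges, the spectrum of any one spin-1 multipole therefore determines $|\lambda|$ uniquely. The lower bound evaluated in Ref.~\cite{source} is $T_{\rm min}={\rm sech}^2[Ly_h/(2\omega)]$, so property (b) also proves the growth of $T_{\rm min}$ with $|\lambda|$ that was observed there.

\subsection{Strong coupling and high frequencies}

The bound $|\mu|\leq(L+1)/(2c_0)$ is independent of $\beta$. Property (c) and dominated convergence in Eq.~(\ref{series}) then give
\be
\lim_{|\lambda|\to\infty}T(\omega)=T_\mg(\omega)
\label{strong}
\ee
for both spins, every multipole, and every $\omega>0$. In this limit, the whole electric charge resides in a distant and dilute axion cloud.

Equation~(\ref{strong}) also shows that Eq.~(\ref{main1}) cannot be upgraded to a pointwise inequality. In Appendix~\ref{app:high}, we show that for spin 1, fixed $l\geq1$, and $\omega\to\infty$,
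\be
1-T_{\rm Sch}\simeq C_1\,\omega^{-1}e^{-8\pi M\omega}\,,\qquad
1-T_\RN\simeq C_2\,\omega^{-4/3}e^{-8\pi M\omega}\,,
\label{high}
\ee
where $C_1,C_2>0$ and ``Sch'' denotes the Schwarzschild BH of mass $M$. For any $0<Q<M$ and $l\geq1$, we can thus fix a frequency at which $T_{\rm Sch}<T_\RN$. The series (\ref{series}) shows that $T_\mg\to T_{\rm Sch}$ as $Q_M\to0$. Taking $Q_M$ small at fixed $Q$, and then $|\lambda|$ large, we obtain a hairy BH with $T<T_\RN$ at that frequency. This reversal is exponentially small, so it does not conflict with the numerical curves of Ref.~\cite{source}.

\section{Transmission coefficients for large multipoles}
\label{largesec}

\subsection{Saturation of the deviation}

Let $\nu\equiv l+1/2$. Since the photon sphere is unique and nondegenerate, the parabolic-barrier formula \cite{Kemble,SW,KZ} applies at large $\nu$. We need it in a uniform version, which is proved in Appendix~\ref{app:eik}. For both spins,
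\be
\lim_{l\to\infty}\;\sup_{\omega>0}\left|\,T(\omega)-\frac{1}{1+e^{2\pi(\nu\Omega-\omega)/\Lambda}}\right|=0\,.
\label{fermi}
\ee
The convergence is uniform on compact sets of $(Q_E,Q_M,\beta)$ with $Q<M$, which may include hairless points. At fixed $\omega/\nu$, the same appendix gives $1-T=\cO(\nu^{-2})$ if $\omega/\nu>\Omega$, and shows that $T$ is exponentially small in $\nu$ if $\omega/\nu<\Omega$.

By Eq.~(\ref{Omega}), the band $\nu\Omega<\omega<\nu\Omega_\RN$ is never empty, and its width grows linearly with $l$. Waves well inside this band are absorbed by the hairy BH and reflected by the RN BH. Evaluating both coefficients at the middle of the band, we find that every hairy BH satisfies
\be
\max_\omega\,(T-T_\RN)=1-\cO(l^{-2})\qquad\text{as}\quad l\to\infty\,.
\label{main2}
\ee
Below the middle of the band $T_\RN\to0$ uniformly, and above it $T\to1$ uniformly. Hence the deviation of the opposite sign disappears: $\sup_\omega(T_\RN-T)\to0$.

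The crossover to Eq.~(\ref{main2}) is described by
\be
\max_\omega\,(T-T_\RN)=\tanh\left[\frac{\pi}{2}\left(l+\frac12\right)\frac{\Omega_\RN-\Omega}{\Lambda_\RN}\right]+o(1)\,,
\label{tanh}
\ee
where the error vanishes as $l\to\infty$, uniformly on the same compact sets. To prove this, it suffices to consider sequences with $l\to\infty$ along which the parameters converge and $\nu(\Omega_\RN-\Omega)$ has a finite or infinite limit. If the limit is infinite, both sides tend to 1 by Eq.~(\ref{fermi}). If it is finite, the strict inequality (\ref{Omega}) forces the limiting BH to be hairless, so that $\Lambda-\Lambda_\RN\to0$. We are then comparing $1/(1+e^{-u})$ with its translate by $u_0=2\pi\nu(\Omega_\RN-\Omega)/\Lambda_\RN$. Their largest difference is $\tanh(u_0/4)$, as claimed.

\subsection{Analytic estimate of the crossover}

We now compute the argument of Eq.~(\ref{tanh}) to first order in $\eta\equiv\beta^2Q_E^2/M^4$, with the parameters in a compact set as above. Equations~(\ref{closed}) and (\ref{xiint}) show that $Q^2-Z$, $\xi^2$, and $p-p_\RN$ are all $\cO(\eta)$. By Eq.~(\ref{lemma}) below, replacing $p$ with $p_\RN$ in the axion equation changes $Q^2-Z$ and $\xi^2$ only at $\cO(\eta^2)$. This replacement gives the known Legendre profile \cite{BZ,Fernandes}, $E=Q_E\,\epsilon_0(y)$, with
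\be
\epsilon_0(y)=\frac{P_n\big((M-Q^2y)/c_0\big)}{P_n(M/c_0)}\,,\qquad n(n+1)=\frac{\beta^2}{Q^2}\,.
\ee
Integrating $\ddot f=2Z$ and $\ddot s=\xi^2s$ twice, we obtain, up to $\cO(\eta^2)$,
\be
f=1-2My+Q^2y^2-2Q_E^2\int_0^y(y-\tilde y)\left(1-\epsilon_0^2\right)\rd\tilde y\,,\qquad
s=y+\frac{Q_E^2}{\beta^2}\int_0^y(y-\tilde y)\,\tilde y\,\dot\epsilon_0^2\,\rd\tilde y\,.
\label{firstorder}
\ee
At this order, the maximum of $fs^2$ may be evaluated at its unperturbed position $y_c=1/r_c$. With $f_c=1-2My_c+Q^2y_c^2$, the result is
\be
\delta\equiv\frac{\Omega_\RN-\Omega}{\Omega_\RN}
=Q_E^2\int_0^{y_c}(y_c-y)\left[\frac{1-\epsilon_0^2}{f_c}-\frac{y\,\dot\epsilon_0^2}{\beta^2y_c}\right]\rd y+\cO(\eta^2)\,.
\label{delta}
\ee
The remaining factor in Eq.~(\ref{tanh}) is $\Omega_\RN/\Lambda_\RN=(1-2Q^2y_c^2)^{-1/2}$.

For $\beta,Q\ll M$, we have $\epsilon_0\simeq1-\beta^2y/(2M)$, and Eq.~(\ref{delta}) reduces to $\delta\simeq\eta/72$. Writing $q_E=q_T\cos\alpha$ and $q_M=q_T\sin\alpha$, we find
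\be
\max_\omega\,(T-T_\RN)\simeq\tanh\left[\frac{\pi\lambda^2q_T^4\sin^22\alpha}{1152\,\Mpl^2M^4}\left(l+\frac12\right)\right].
\label{weak}
\ee
In this regime, the signal is largest for equal electric and magnetic charges.

As a check, we take the parameters of Ref.~\cite{source}: $M=1$, $q_T^2=13\Mpl^2/50$, $\alpha=1/5$, and $\Mpl\lambda=-10$. These correspond to $Q^2=0.13$, $Q_E^2\simeq0.1249$, and $\beta^2\simeq1.026$. The Legendre series gives
\be
\epsilon_0\simeq1-0.4687\,y+0.0444\,y^2-0.0006\,y^3\,,
\ee
so the integrals are elementary. Equations~(\ref{firstorder}) move the horizon from $r_+\simeq1.9327$ to $r_h\simeq1.9406$, while the published numerical value is $1.9405$. Equation~(\ref{delta}) gives $\delta\simeq1.8\times10^{-3}$, and hence
\be
\max_\omega\,(T-T_\RN)\simeq\tanh\left[2.8\times10^{-3}\left(l+\frac12\right)\right].
\ee
Although this is a large-$l$ formula, it yields $0.004$ and $0.007$ for $l=1$ and $2$, close to the spin-1 values $0.005$ and $0.0075$ of Ref.~\cite{source}. It predicts a deviation of $1/2$ at $l\approx200$ and of $0.9$ at $l\approx500$. For the same charges, Eq.~(\ref{Omega}) shows that the supremum of $\delta$ over all couplings is $1-\Omega_\mg/\Omega_\RN\simeq0.021$.

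\section{Conclusions}
\label{consec}

We have compared the greybody factors of dyonic BHs with axion hair to those of the RN BH, for all couplings and all charges with $Q<M$. In Sec.~\ref{backsec}, we showed that the hairy solution exists and is unique. The inequality (\ref{key}) shows that charge screening always outweighs the gradient energy of the axion. It leads to the optimal bounds (\ref{rh}) and (\ref{Omega}) on the horizon and the shadow.

In Sec.~\ref{boundsec}, we turned the ordering of the barriers into the bound (\ref{main1}), valid for each $l\geq1$. We also identified the strong-coupling limit and used it to show that $T>T_\RN$ does not hold at all frequencies in general. In Sec.~\ref{largesec}, we determined the large-$l$ behavior left open in Ref.~\cite{source}. The maximum deviation tends to its largest possible value, unity, and the percent-level numbers found there are consistent with the initial linear part of the law (\ref{tanh}).

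These results have several limitations. The error in Eq.~(\ref{tanh}) is shown to vanish, but we have not bounded it at a given small $l$. The particles are test fields, as in Ref.~\cite{source}, whereas the photon of the EMA action itself mixes with the axion and the graviton. Existence also does not imply stability, and growing modes have been found for some strongly coupled backgrounds \cite{Zhao1}. It would be interesting to extend the comparison to the coupled perturbations and to a massive axion.

\appendix

\section{Existence and uniqueness of the hairy solution}
\label{app:exist}

We first study the axion equation for a prescribed positive continuous function $\rho=p/\beta$ on $[0,1]$. Its regular solutions satisfy the Volterra equation
\be
\epsilon_{,f}=\frac{1}{4\rho f}\int_0^f\frac{\epsilon}{\rho}\,\rd\tilde f\,.
\label{volterra}
\ee
They are all proportional to the solution with $\epsilon(0)=1$, which is positive and strictly increasing. We normalize it by $\epsilon(1)=1$, so that $E=Q_E\,\epsilon$.

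Let $\epsilon_1,\epsilon_2$ correspond to $\rho_1,\rho_2$, and let $\vartheta\geq1$ be a constant. We claim that
\be
\rho_2\leq\vartheta\rho_1\quad\Longrightarrow\quad
\epsilon_1\geq\epsilon_2^{\,\vartheta^2}\quad\text{and}\quad 1-\epsilon_1^2\leq\vartheta^2\left(1-\epsilon_2^2\right).
\label{lemma}
\ee
The function $\zeta=2\rho f\epsilon_{,f}/\epsilon$ is positive, is $\cO(f)$ near $f=0$, and obeys $2\rho f\zeta_{,f}=f-\zeta^2$. We have $\zeta^2<f$ for all $f>0$, because at a first point of equality $(\zeta^2-f)_{,f}$ would be $-1$. Hence
\be
2\rho_1f\,(\vartheta\zeta_2)_{,f}\geq f-\zeta_2^2\geq f-\vartheta^2\zeta_2^2\,,
\ee
which implies
\be
(\vartheta\zeta_2-\zeta_1)_{,f}\geq-\frac{\vartheta\zeta_2+\zeta_1}{2\rho_1f}\,(\vartheta\zeta_2-\zeta_1)\,.
\ee
The coefficient on the right is bounded, and $\vartheta\zeta_2-\zeta_1$ vanishes at $f=0$. Thus $\zeta_1\leq\vartheta\zeta_2$, and $\zeta_1/\rho_1\leq\vartheta^2\zeta_2/\rho_2$. The first inequality in Eq.~(\ref{lemma}) now follows from $\ln\epsilon=-\int_f^1\zeta\,\rd\tilde f/(2\rho\tilde f)$. The second follows from the first by Bernoulli's inequality.

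Equations~(\ref{closed}) say that $p$ is a fixed point of the map $\Phi$ defined by
\be
\Phi[p]^2=p_\RN^2+Q_E^2\int_f^1\left(1-\epsilon^2\right)\rd\tilde f\,.
\label{map}
\ee
The image of any positive $p$ lies in the set ${\cal K}$ of continuous functions with $p_\RN\leq p\leq p_\mg$. This set is complete in Thompson's metric $\max|\ln(p_1/p_2)|$ \cite{Thompson}. The second term of Eq.~(\ref{map}) makes up at most the fraction $k\equiv Q_E^2/(c_0^2+Q_E^2)<1$ of the total. By Eq.~(\ref{lemma}),
\be
\rho_2\leq\vartheta\rho_1\quad\Longrightarrow\quad\Phi[p_1]^2\leq\left(1-k+k\vartheta^2\right)\Phi[p_2]^2\,.
\label{contract}
\ee
On ${\cal K}$ we need only $1\leq\vartheta\leq M/c_0$. The function $\ln(1-k+k\vartheta^2)$ is convex in $\ln\vartheta$, vanishes at $\vartheta=1$, and is smaller than $2\ln\vartheta$ for $\vartheta>1$. It is therefore at most $2\gamma\ln\vartheta$ on this range, with $\gamma<1$ independent of $\beta$. Hence $\Phi$ is a contraction, and it has exactly one fixed point, which depends continuously on the parameters.

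The average $f^{-1}\int_0^fg\,\rd\tilde f=\int_0^1g(uf)\,\rd u$ of a function $g$ is as smooth as $g$. Repeated use of Eqs.~(\ref{volterra}) and (\ref{map}) thus gives the smoothness of $p$ and $E$, together with the continuity of their derivatives in the parameters. The same follows for $\xi$ from the integral in Eq.~(\ref{xiint}), and for $s$ from its linear equation. Since $\dot s\geq1$, the radius $r=1/s$ is a good coordinate down to the horizon. This proves (a).

For (b), let $p_1,p_2$ be the solutions for $\beta_1=\tau\beta_2$ with $\tau>1$. Put $m_1=\max(p_1/p_2)$ and $m_2=\max(p_2/p_1)$, both of which are at least 1. Since $\rho_2\leq\tau m_2\rho_1$, Eq.~(\ref{contract}) gives $m_1<\tau m_2$. If $m_1>\tau$, the same argument applied to $\rho_1\leq(m_1/\tau)\rho_2$ would give $m_2<m_1/\tau$, a contradiction. Thus $\rho_1\leq\rho_2$, so that $\epsilon_1\leq\epsilon_2$ and $p_1\geq p_2$. If $p_1$ and $p_2$ were identical, Eq.~(\ref{map}) would give $\epsilon_1=\epsilon_2$, and Eq.~(\ref{volterra}) would give $\tau=1$. Hence $y_h=\int_0^1\rd f/(2p)$ is strictly smaller for $\beta_1$.

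For (c), we use $p\leq M$ and apply Eq.~(\ref{lemma}) with $\vartheta=1$. The constant $\rho=M/\beta$ is solved by a modified Bessel function. With Eq.~(\ref{xiint}) and $p\geq c_0$, this gives
\be
\epsilon\leq\frac{I_0(\beta\sqrt f/M)}{I_0(\beta/M)}\,,\qquad
\xi\leq\frac{MQ_E}{c_0}\,\frac{I_1(\beta\sqrt f/M)}{\sqrt f\,I_0(\beta/M)}\leq\frac{MQ_E}{c_0}\,.
\ee
Both $\epsilon$ and $\xi$ are thus uniformly bounded and tend to zero for $f<1$. By dominated convergence, $p\to p_\mg$, $y\to s_\mg$, and $\int\xi^2\rd y\to0$. The equation $\ddot s=\xi^2s$ on the bounded interval $y\leq1/r_+$ then gives $\dot s\to1$ and $s\to s_\mg$ uniformly.

\section{The dispersion relation}
\label{app:disp}

Relations of the type (\ref{disp}) are classical for short-range potentials \cite{ZF}. Here we check that the $x^{-2}$ tail of $V$ produces no extra term. We set $M=1$.

Writing $\psi=e^{-i\omega x}m(x)$, we have
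\be
m(x)=1+\int_{-\infty}^x\frac{e^{2i\omega(x-\tilde x)}-1}{2i\omega}\,Vm\,\rd\tilde x\,,\qquad
A=1+\frac{i}{2\omega}\int Vm\,\rd x\,,\qquad
B=\frac{1}{2i\omega}\int e^{-2i\omega x}Vm\,\rd x\,.
\label{jost}
\ee
Iteration gives Eq.~(\ref{series}), whose $n$th term is bounded by $(\int|V|\rd x/|\omega|)^n/n!$ for ${\rm Im}\,\omega\geq0$. Thus $A$ is analytic in the upper half-plane, is continuous up to the real axis except at $\omega=0$, and tends to 1 at infinity. It has no zeros, since $|A|\geq1$ on the real axis and $V\geq0$ admits no bound states.

Near $\omega=0$, we use
\be
\left|1-e^{2i\omega(x_{j+1}-x_j)}\right|\leq2|\omega|^{1/4}(1+|x_j|)^{1/4}(1+|x_{j+1}|)^{1/4}\,.
\ee
The integral $J=\int V(1+|x|)^{1/2}\rd x$ is finite, and the series gives $|A|\leq1+|\omega|^{-1/4}\exp(J|\omega|^{-3/4})$. Combining this with the previous bound, we see that
\be
C\,{\rm Re}\,(-i\omega)^{-3/4}-\ln|A(\omega)|
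\ee
is a positive harmonic function in the upper half-plane if $C$ is large enough. By Herglotz's theorem, it equals the Poisson integral of its boundary values plus nonnegative multiples of ${\rm Im}\,\omega$ and ${\rm Im}\,\omega/|\omega|^2$. Since $A(i\kappa)\geq1$, it is at most $C\kappa^{-3/4}$ at $\omega=i\kappa$, so both multiples vanish. The same argument applies to ${\rm Re}\,(-i\omega)^{-3/4}$ alone. Hence $\ln|A|$ is the Poisson integral of $-\frac12\ln T$, which is even in $\omega$. This is Eq.~(\ref{disp}).

\section{Uniform large-multipole limit}
\label{app:eik}

In this appendix, $c$ and $C$ denote positive constants that are uniform on the compact parameter set. We write $V=\nu^2v$ with $v=U[1+(w-1/4)/\nu^2]$. The function $(\ln U)_{,f}$ has one simple zero and diverges at both ends of $[0,1]$, while $w$ is smooth there. For large $\nu$, therefore, $v$ has a single critical point, which is a nondegenerate maximum. We place it at $x=0$ and define
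\be
g=\sqrt{2|v_{,xx}(0)|}\,,\qquad z=\sqrt{\nu g}\,x\,,\qquad a=\frac{\omega^2-\nu^2v(0)}{\nu g}\,,
\ee
where $v(0)=\Omega^2+\cO(\nu^{-2})$ and $g=2\Omega\Lambda+\cO(\nu^{-2})$. The wave equation becomes
\be
\psi_{,zz}+K\psi=0\,,\qquad K=a+\frac{z^2}{4}+\cO\left(\frac{|z|^3}{\sqrt\nu}\right).
\ee
Let $\psi_\pm$ be the solutions of unit flux that are purely outgoing at $z\to\pm\infty$. Denoting Wronskians by brackets, we have $|[\psi_\pm,\psi_\pm^*]|=2$ and $|[\psi_-,\psi_+]|=2/\sqrt T$.

We use the Liouville-Green error bound (Ref.~\cite{Olver}, Chap.~6, Theorem 2.2). On an interval where $K>0$, there are solutions $K^{-1/4}e^{\pm i\int\sqrt K\rd z}(1+\varepsilon)$, with $\varepsilon=0$ at a chosen finite or infinite endpoint, such that
\be
|\varepsilon|,\ K^{-1/2}|\varepsilon_{,z}|\leq e^{\cal V}-1\,,\qquad
{\cal V}=\int K^{-1/4}\left|\big(K^{-1/4}\big)_{,zz}\right|\rd z\,.
\ee
On a small fixed interval $|x|\leq x_1$, we have $K\geq a+z^2/8$, $|K_{,z}|\leq C|z|$, and $|K_{,zz}|\leq C$. Outside it, $K\geq c\nu$ provided that $a\geq-c_1\nu$, where $c_1$ is a small constant. Moreover, $\rd/\rd x=2pU\,\rd/\rd f$ implies $|v_{,x}|,|v_{,xx}|\leq CU$, and $U$ is bounded and integrable. The outer region thus contributes at most $C/\nu$ to ${\cal V}$. For $a\geq-c_1\nu$, we obtain
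\be
{\cal V}\leq C\left(\frac1a+\frac1\nu\right)\ \ \text{on the whole line if}\ a>0\,,\qquad
{\cal V}\leq C\left(\frac1{X^2}+\frac1\nu\right)\ \ \text{on}\ |z|\geq X\,,
\label{Vbound}
\ee
where $X^2\geq16\max(1,-a)$.

We now show that $T-1/(1+e^{-2\pi a})\to0$ along any sequence with $\nu\to\infty$. Passing to subsequences, we need to treat three cases.

(i) If $a\to+\infty$, the first bound in Eq.~(\ref{Vbound}) gives $|B|\leq C{\cal V}$. Hence $1-T\leq C(a^{-2}+\nu^{-2})$.

(ii) Suppose that $a$ tends to a finite $a_0$. The limiting Weber equation, with $K=a_0+z^2/4$, has the exact transmission coefficient $1/(1+e^{-2\pi a_0})$ \cite{Kemble}. Fix a large $X$. The second bound in Eq.~(\ref{Vbound}) applies to both equations. Up to a phase, the Cauchy data of $\psi_\pm$ at $z=\pm X$ therefore agree with those of the outgoing Weber solutions, with relative error $\cO(X^{-2})+o(1)$. On $[-X,X]$, $K$ converges uniformly to its Weber form. Thus $|[\psi_-,\psi_+]|$ differs from its Weber value by $\cO(X^{-2})+o(1)$. We let $\nu\to\infty$ and then $X\to\infty$.

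(iii) If $a\to-\infty$, there are two turning points $z_-<0<z_+$. The quantity ${\cal E}=|\psi_{,z}|^2+K|\psi|^2$ obeys ${\cal E}_{,z}=K_{,z}|\psi|^2$, so it decreases toward the barrier on each side. If $|a|\leq c_1\nu$, Eq.~(\ref{Vbound}) gives ${\cal E}\leq C\sqrt{|a|}$ for $\psi_\pm$ at $z=\pm4\sqrt{|a|}$. Otherwise, the same bound holds at infinity, where ${\cal E}=2\sqrt K\leq C\sqrt\nu$. In either case,
\be
|\psi_{\pm,z}(z_\pm)|^2\leq{\cal E}_0\equiv C\sqrt{|a|}\,.
\ee
Let $u_\pm$ be the real solutions with $u_\pm=1$ and $u_{\pm,z}=0$ at $z_\pm$. Then $|[\psi_\pm,u_\pm]|\leq\sqrt{{\cal E}_0}$. Between the turning points $K\leq0$, and $K\leq a/2$ on an interval of length $c\sqrt{|a|}$. It follows that
\be
D\equiv|[u_-,u_+]|=u_{-,z}(z_+)\geq\sqrt{|a|/2}\,\sinh(c|a|)\,.
\ee
Any two solutions $\psi,\chi$ satisfy the identity
\be
[\psi,\chi][u_-,u_+]=[\psi,u_-][\chi,u_+]-[\psi,u_+][\chi,u_-]\,.
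\ee
Applied to $\psi_\pm$ and $\psi_\pm^*$, it gives $|[\psi_\pm,u_\mp]|\geq D/\sqrt{{\cal E}_0}$. Applied to $\psi_-$ and $\psi_+$, it then gives $2/\sqrt T\geq D/{\cal E}_0-{\cal E}_0/D$. Hence $T\leq Ce^{-c|a|}$.

Finally, $a$ is the product of $\omega-\nu\sqrt{v(0)}$ and the factor $[\omega+\nu\sqrt{v(0)}]/(\nu g)$. This factor is bounded below by a positive constant, and it tends to $1/\Lambda$ whenever $\omega-\nu\Omega$ stays bounded. We may therefore replace $a$ by $(\omega-\nu\Omega)/\Lambda$ in the limiting formula, which proves Eq.~(\ref{fermi}). At fixed $\omega/\nu\neq\Omega$ we have $|a|\geq c\nu$, and cases (i) and (iii) give the rates quoted in Sec.~\ref{largesec}.

\section{Reflection at high frequencies}
\label{app:high}

We derive Eq.~(\ref{high}) by the standard method of shifting the contour toward the nearest complex singularity \cite{PK}. For $0\leq Q<M$, the RN tortoise coordinate is
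\be
x=r+\frac{r_+^2\ln(r-r_+)-r_-^2\ln(r-r_-)}{r_+-r_-}\,.
\ee
On the boundary of the lower half $r$ plane, ${\rm Im}\,x=0$ for $r>r_+$, while ${\rm Im}\,x\leq-2\pi M$ for $r<r_+$. The only critical point of $x(r)$ is $r=0$, and its image $x_s$ has ${\rm Im}\,x_s=-2\pi M$.

We continue $r(x)$ downward from the real axis along vertical lines. It cannot reach $r_\pm$ or infinity, where $|x|$ diverges, and it cannot return to the real axis before ${\rm Im}\,x=-2\pi M$. The spin-1 potential is therefore analytic in this strip, and its only singularity on the boundary is $x_s$. Near that point, $x-x_s\propto r^3$ and $V\propto r^{-4}$ for $Q>0$, whereas $x-x_s\propto r^2$ and $V\propto r^{-3}$ for $Q=0$. Thus
\be
V\simeq V_s\,(x-x_s)^{-j}\,,\qquad V_s\neq0\,,\qquad
j=\begin{cases}4/3&(Q>0)\,,\\ 3/2&(Q=0)\,.\end{cases}
\ee
Since $V=\cO(|x|^{-2})$ at both ends of the strip, $|V|\leq C|x-x_s|^{-j}$ throughout it.

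We now shift the integrals in Eq.~(\ref{jost}) to the line $x=x_s+u/\omega$ with ${\rm Im}\,u=1$. The kernel is still bounded by $1/\omega$ on this line, and $\int|V||\rd x|=\cO(\omega^{j-1})$. Hence $m=1+\cO(\omega^{j-2})$ uniformly. Dominated convergence gives
\be
\lim_{\omega\to\infty}\omega^{2-j}e^{4\pi M\omega}|B|
=\frac{|V_s|}{2}\left|\int_{{\rm Im}\,u=1}u^{-j}e^{-2iu}\,\rd u\right|
=\frac{2^{j-1}\pi|V_s|}{\Gamma(j)}\neq0\,.
\ee
Since $1-T\simeq|B|^2$, Eq.~(\ref{high}) follows.

\begin{thebibliography}{99}

\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. {\bf 38}, 1440 (1977).

\bibitem{Axiverse} A.~Arvanitaki, S.~Dimopoulos, S.~Dubovsky, N.~Kaloper, and J.~March-Russell, Phys. Rev. D {\bf 81}, 123530 (2010).

\bibitem{Witten} E.~Witten, Phys. Lett. B {\bf 86}, 283 (1979).

\bibitem{FP} W.~Fischler and J.~Preskill, Phys. Lett. B {\bf 125}, 165 (1983).

\bibitem{LW} K.~Lee and E.~J.~Weinberg, Phys. Rev. D {\bf 44}, 3159 (1991).

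\bibitem{BZ} A.~B.~Balakin and A.~E.~Zayats, Eur. Phys. J. C {\bf 77}, 519 (2017), arXiv:1703.08858.

\bibitem{FT} F.~Filippini and G.~Tasinato, Class. Quant. Grav. {\bf 36}, 215015 (2019), arXiv:1903.02950.

\bibitem{Fernandes} P.~G.~S.~Fernandes, C.~A.~R.~Herdeiro, A.~M.~Pombo, E.~Radu, and N.~Sanchis-Gual, Phys. Rev. D {\bf 100}, 084045 (2019), arXiv:1908.00037.

\bibitem{DT} A.~De~Felice and S.~Tsujikawa, ``Probing the signature of axions through the quasinormal modes of black holes,'' arXiv:2402.08868.

\bibitem{Zhao1} J.~Zhao, A.~De~Felice, and S.~Tsujikawa, ``Quasinormal modes of dyonic axion black holes with nonlinear electrodynamics,'' arXiv:2611.18117.

\bibitem{Zhao2} J.~Zhao, A.~De~Felice, and S.~Tsujikawa, ``Overtone excitation and ringdown of dyonic axion black holes,'' arXiv:2612.26662.

\bibitem{Page} D.~N.~Page, Phys. Rev. D {\bf 13}, 198 (1976).

\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 3251 (1976).

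\bibitem{KZreview} R.~Konoplya and A.~Zhidenko, ``Grey-body factors of black holes,'' arXiv:2610.24356.

\bibitem{Kemble} E.~C.~Kemble, Phys. Rev. {\bf 48}, 549 (1935).

\bibitem{SW} B.~F.~Schutz and C.~M.~Will, Astrophys. J. Lett. {\bf 291}, L33 (1985); S.~Iyer and C.~M.~Will, Phys. Rev. D {\bf 35}, 3621 (1987).

\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, JCAP {\bf 09}, 068 (2024), arXiv:2406.11694.

\bibitem{Visser} M.~Visser, Phys. Rev. A {\bf 59}, 427 (1999).

\bibitem{BV} P.~Boonserm and M.~Visser, Phys. Rev. D {\bf 78}, 101502 (2008), arXiv:0806.2209.

\bibitem{ZF} V.~E.~Zakharov and L.~D.~Faddeev, Funct. Anal. Appl. {\bf 5}, 280 (1971).

\bibitem{LS} M.~Lenzi and C.~F.~Sopuerta, Phys. Rev. D {\bf 107}, 044010 (2023).

\bibitem{Hod} S.~Hod, Phys. Lett. B {\bf 727}, 345 (2013).

\bibitem{LuLyu} H.~L\"u and H.-D.~Lyu, Phys. Rev. D {\bf 101}, 044059 (2020).

\bibitem{source} R.~Nakarachinda, P.~Boonserm, A.~De~Felice, S.~Tsujikawa, and P.~Wongjun, ``Greybody factors of charged black holes with axion hair,'' arXiv:2506.18241.

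\bibitem{Cardoso} V.~Cardoso, A.~S.~Miranda, E.~Berti, H.~Witek, and V.~T.~Zanchin, Phys. Rev. D {\bf 79}, 064016 (2009).

\bibitem{DGM} S.~R.~Das, G.~W.~Gibbons, and S.~D.~Mathur, Phys. Rev. Lett. {\bf 78}, 417 (1997).

\bibitem{Thompson} A.~C.~Thompson, Proc. Amer. Math. Soc. {\bf 14}, 438 (1963).

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974).

\bibitem{PK} V.~L.~Pokrovskii and I.~M.~Khalatnikov, Sov. Phys. JETP {\bf 13}, 1207 (1961).

\end{thebibliography}

\end{document}
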